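# Strong 2-Level Type Theory: Canonicity, Topos Semantics and Conservativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-level type theory surrounds homotopy type theory (HoTT) with a layer that has a strict equality. It is *strong* if the two layers share their natural numbers, coproducts and empty type. This assumption turns schematic constructions, such as semi-simplicial types, into single definitions. Adding equality reflection gives Voevodsky's homotopy type system (HTS). We prove three theorems about these systems. First, although univalence is an axiom, every closed natural number of HTS is judgmentally equal to a numeral; without reflection, it is provably strictly equal to one. Second, every Grothendieck ∞-topos has a presentation that models HTS. Third, HTS is conservative over HoTT with the ω-rule, and the latter theory is complete for ∞-toposes with chosen universes. The first and third results rest on a construction of simplicial resolutions that needs no interval and applies to types and pretypes alike.

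## 1. Introduction: What a Strong 2-Level System Adds

Many constructions in HoTT can be carried out for each numeral $n$, but resist being carried out for a variable $n:\mathbb N$. Semi-simplicial types are the standard example. Following Voevodsky's HTS [Voe13], Altenkirch, Capriotti and Kraus [ACK16] addressed this with a second, strict equality. Their system has *fibrant types*, which form HoTT, and *pretypes*, among which strict equalities can be proved by induction.

The system comes in two forms. In the basic form, the strict natural numbers are a pretype distinct from $\mathbb N$. This form is conservative over HoTT [Cap17, ACKS23, Kov22], so it expresses schematic constructions without making them uniform. In the strong form, the two kinds of natural numbers coincide, and one obtains an actual family $\mathbb N\to\mathcal U$ of truncated semi-simplicial types. The justification offered in [ACK16] for this form is that the simplicial model satisfies it. This leaves three questions.

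The first is whether the strong theory computes. Voevodsky conjectured that every closed natural number of HoTT is provably equal to a numeral. The proofs of this conjecture attach a space to each type by means of its identity types. A pretype has no such structure, yet in the strong theory a fibrant term can be obtained by recursion through arbitrary pretypes.

The second is where the strong theory holds. HoTT can be interpreted in every Grothendieck ∞-topos [Shu19]. In those models the strict natural numbers are a constant presheaf, which in general is not a sheaf and hence not fibrant. It could thus seem that the strong theory is tied to special models.

The third is what the strong theory proves. Conservativity over HoTT is not to be expected, since the purpose of the extension is to define new things. One would like to know that it adds nothing beyond the passage from numerals to variables.

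**Contributions of the paper.** We answer these questions, both for the theory of [ACK16] and for HTS.

- Every closed term of type $\mathbb N$ is provably strictly equal to a numeral. In HTS, it is judgmentally equal to one (Theorem 4.1).
- Every Grothendieck ∞-topos, with any suitably closed hierarchy of univalent universes, is presented by a model of HTS (Theorem 5.8).
- Every small model of HoTT that satisfies the ω-rule has the same inhabited closed types as one of these models (Theorem 6.3). So HTS is conservative over HoTT with the ω-rule, and that theory is complete for ∞-toposes (Corollary 6.4).

**Related work.** Homotopy canonicity for HoTT is due to Kapulkin and Sattler [KS19], with another proof by Bocquet [Boc23]. Both build on Shulman's gluing argument [Shu15], as do we, in the form of [KHS19]. The two-level theory of [AHH18] has canonicity, but it adds an interval and Kan operations, so this says nothing about the terms of HTS. The ingredient we add is Theorem 3.2.

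Uskuplu [Usk25] interprets 2-level type theory in all Grothendieck ∞-toposes under the weaker assumption that the strict natural numbers are *cofibrant*; see also [Kra26]. For an ordinary site, the model structure on simplicial sheaves goes back to Joyal (see [Jar87]). Section 5.1 gives a version for arbitrary ∞-toposes, and Section 5.2 adapts the universes of [Shu19, GSS22] to it.

Yoneda embeddings of type theories appear in [KSz19, Che22], and the logical relation of Section 6.2 follows [TTS18, KL21b]. The recent work on the internal language conjecture [IL26, Mar26] concerns HoTT without a strict layer, and we do not use it.

**Organisation.** Section 2 specifies the theories. Section 3 develops resolutions and gluing, which Section 4 applies to canonicity. Section 5 constructs the models, and Section 6 proves conservativity. Section 7 lists what remains open.

## 2. The Specification of the Theories

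We follow the semantical approach of [ACK16], using categories with families (CwFs). The metatheory is ZFC with arbitrarily large inaccessible cardinals. We write $\mathsf{Id}$ and $\mathsf{Id}^s$ for fibrant and strict equality, $=$ for actual equality, and $\bar n$ for numerals.

**Definition 2.1.** A *model of HoTT* is a category of contexts with a terminal object and a CwF structure with types $\mathsf{Ty}_i$ for each level $i\in\mathbb N$, together with:

- at each level, the formers $\Pi,\Sigma,\mathbf 1$ (with η-rules), $\mathbf 0,+,\mathbb N$ and $\mathsf{Id}$, whose eliminators accept motives of any level;
- natural liftings ${\uparrow}:\mathsf{Ty}_i\to\mathsf{Ty}_{i+1}$ with natural bijections $\mathsf{Tm}({\uparrow}A)\cong\mathsf{Tm}(A)$;
- closed types $\mathcal U_i$ of level $i+1$ with natural bijections $\mathsf{Tm}_\Gamma(\mathcal U_i)\cong\mathsf{Ty}_i(\Gamma)$;
- univalence, that is, a proof that $\Sigma(B:\mathcal U_i).\,A\simeq B$ is contractible for $A:\mathcal U_i$.

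Equivalences are maps with contractible fibres. Function extensionality follows from univalence. We usually suppress liftings.

**Definition 2.2.** A *strong 2-level model* has, in addition, CwF structures $\mathsf{Ty}^s_i$ of *pretypes* on the same contexts. They carry $\Pi,\Sigma,\mathbf 1,\mathbf 0,+,\mathbb N$, liftings, universes $\mathcal U_i^s$, and an equality $\mathsf{Id}^s$ with $J$, $K$ and function extensionality. There are natural maps $\mathsf{Ty}_i\to\mathsf{Ty}^s_i$ that preserve terms and liftings. They strictly preserve $\Pi,\Sigma,\mathbf 1,\mathbf 0,+,\mathbb N$, with their constructors and eliminators. It is a *model of HTS* if $\mathsf{Id}^s$ satisfies equality reflection.

A model is *cumulative* if liftings commute with the type formers and their constructors and eliminators. The cumulative theory without reflection is the strong theory of [ACK16], with its coercions made explicit. By the *syntax* of a theory we mean its initial model.

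**Definition 2.3.** A model satisfies the *ω-rule* if, for each type $P$ over $\Gamma.\mathbb N$ and each sequence of terms $t_n:P(\bar n)$ over $\Gamma$, there are a term $t:\Pi_{x:\mathbb N}P(x)$ and terms of the types $\mathsf{Id}(t(\bar n),t_n)$.

To add the ω-rule to a theory is to add infinitary operations, natural in $\Gamma$, that produce these terms. The resulting theory still has a small initial model.

## 3. Simplicial Resolutions and Gluing

### 3.1. Resolutions

We want to turn the closed terms of any pretype into a simplicial set. Instead of probing with a cosimplicial context, which the syntax does not provide, we freely adjoin elements to contractible types.

**Definition 3.1.** A *fibration structure* on a small category $\mathcal L$ consists of a class of *fibrations* and a subclass of *trivial fibrations*. Pullbacks of fibrations exist, and both classes contain the isomorphisms and are closed under composition and pullback. Moreover:

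- **(F1)** Every trivial fibration has a section.
- **(F2)** Let $\Theta\to\Gamma$ be a trivial fibration with section $d$, let $E\to\Theta$ be a fibration, and let $e:\Gamma\to E$ lift $d$. Then there is a fibration $P\to E$ such that $e$ lifts to $P$ and $P\to\Theta$ is a trivial fibration.

We need two examples. The first is the category of contexts of a small model of HoTT. Fibrations are the maps isomorphic to a display map $\Gamma.A\to\Gamma$, and they are trivial if $A$ is provably contractible. For (F2), write $\Theta=\Gamma.(x:D)$ and $E=\Theta.(y:A(x))$. Transport of $e$ along the contraction of $D$ gives $s:\Pi_{x:D}A(x)$ with a path from $s(d)$ to $e$. Take $P=E.\mathsf{Id}(s(x),y)$.

For the second, take the syntax of a strong 2-level theory and regard contexts as closed pretypes, using $\Sigma$. Identify substitutions that are provably strictly equal, and call the resulting category $\mathcal L^s$. By $K$, the substitution squares of display maps remain pullbacks, and $\Gamma.\mathsf{Id}^s(a,b)\to\Gamma$ is the equaliser of $a,b:\Gamma\to\Gamma.A$. Define fibrations as before, using fibrant types only. The same argument gives (F2), since strict transport turns sections and lifts in $\mathcal L^s$ into actual terms.

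**Theorem 3.2 (resolutions).** *For each object $\Gamma$ of $\mathcal L$ there is a functor $F^\Gamma:\mathcal L\to\mathsf{sSet}$ with the following properties.*

1. *It preserves all finite limits that exist, and $F^\Gamma(X)_0=\mathcal L(\Gamma,X)$ naturally in $X$.*
2. *It sends fibrations to Kan fibrations, and trivial fibrations to trivial Kan fibrations.*
3. *Let $H:\mathcal L\to\mathsf{sSet}$ preserve pullbacks of fibrations and send trivial fibrations to trivial Kan fibrations. Then evaluation at $\mathsf{id}_\Gamma$ is a trivial Kan fibration $\mathsf{Map}(F^\Gamma,H)\to H(\Gamma)$.*

*Proof.* Call $G:\mathcal L\to\mathsf{Set}$ *flat* if it is a filtered colimit of corepresentable functors. Flat functors preserve existing finite limits and are closed under filtered colimits.

Let $G$ be flat, $E\to B$ a trivial fibration, and $b\in G(B)$. The triples $(Z,z,g)$ with $z\in G(Z)$, $g:Z\to B$ and $g(z)=b$ form a cofiltered category, and $G$ is the colimit of the corresponding functors $\mathcal L(Z,-)$. Put
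$$G[e]=\operatorname{colim}_{(Z,z,g)}\mathcal L(Z\times_BE,-).$$
This functor is flat and has a tautological element $e\in G[e](E)$ over $b$. If $H$ preserves pullbacks of fibrations, then extensions of $\varphi:G\to H$ to $G[e]$ correspond to elements of $H(E)$ over $\varphi(b)$. We say that $G[e]$ *adjoins an element over $b$*.

Now let $G:\mathcal L\to\mathsf{sSet}$ be flat in each degree. Consider a lifting problem given by a trivial fibration $E\to B$, a simplex $b\in G(B)_n$ with $n\ge1$, and a lift $u:\partial\Delta^n\to G(E)$ of its boundary. Form $G'_m$ from $G_m$ by adjoining an element $e_s$ over $s^*b$ for each surjection $s:[m]\to[n]$. An operator $\alpha:[k]\to[m]$ acts by sending $e_s$ to $e_{s\alpha}$ if $s\alpha$ is surjective, and to $u(s\alpha)$ otherwise. Then $G\to G'$ freely solves the lifting problem, among functors preserving pullbacks of fibrations.

Start with the simplicially constant functor $\mathcal L(\Gamma,-)$. Solve all lifting problems one after another, taking colimits at limit stages, and repeat this $\omega$ times. Let $F=F^\Gamma$ be the result. Nothing is adjoined in degree $0$, so (1) holds. Trivial fibrations go to trivial Kan fibrations: by construction in positive dimensions, and by (F1) in dimension $0$.

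For (3), we must lift $\mathcal L(\Gamma,-)\to F$ against $H^{\Delta^k}\to H^{\partial\Delta^k}$. This can be done one step at a time, because
$$H(E)^{\Delta^k}\to H(E)^{\partial\Delta^k}\times_{H(B)^{\partial\Delta^k}}H(B)^{\Delta^k}$$
is a trivial Kan fibration for every trivial fibration $E\to B$.

It remains to treat fibrations. Write $\iota$ for the degeneracies of $\mathsf{id}_\Gamma$. Each $F_m$ has the following property.

> $(*)$ Every element is the image of some $c\in F_m(\Theta)$, where $\Theta\to\Gamma$ is a trivial fibration that sends $c$ to $\iota$.

Indeed, $(*)$ holds initially and is preserved by filtered colimits. Suppose it holds for $G$. An element of $G[e](X)$ is represented by a triple $(Z,z,g)$ and a map $Z\times_BE\to X$. By $(*)$ we may take $(Z,z)=(\Theta,c)$. As $\Theta\times_BE\to\Gamma$ is a trivial fibration, $(*)$ holds for $G[e]$.

We show by induction on $n\geq 1$ that $F(E)\to F(B)$ fills $n$-dimensional horns, for all fibrations $E\to B$. Take a horn $h:\Lambda^n_k\to F(E)$ over $b\in F(B)_n$. By $(*)$ and pullback, we may assume that $B=\Theta$ and $b=c$. The vertex $h(k)$ is a map $\Gamma\to E$ over a section of $\Theta\to\Gamma$. Choose $P\to E$ by (F2), so that $h(k)$ lifts to $F(P)$.

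The horn is obtained from the vertex $k$ by attaching the faces containing $k$ in order of dimension, each along a horn of dimension less than $n$. By the induction hypothesis, $h$ lifts to $F(P)$. Since $F(P)\to F(\Theta)$ is a trivial Kan fibration, the lift extends to a simplex over $c$. Its image in $F(E)$ is the required filler. ∎

### 3.2. Gluing

We recall the gluing construction [Shu15, KHS19] in the form we need. Let $\mathcal S$ and $\mathcal T$ be models of HoTT. A *pseudomorphism* $F:\mathcal S\to\mathcal T$ is a functor on contexts that preserves the terminal object. It comes with a type $FA$ over $F\Gamma$ for each type $A$ over $\Gamma$, of the same level, and isomorphisms $F(\Gamma.A)\cong F\Gamma.FA$ over $F\Gamma$, all compatible with substitution. We also require that contractible types go to contractible types.

We reason in $\mathcal T$, writing $\sim$ for its identity types and $\mathsf T_i$ for its universes. By functoriality, the term formers of $\mathcal S$ act on elements of the types $FA$ and satisfy their judgmental equations. For example, $f:F(\Pi_AB)$ and $a:FA$ give $f\cdot a:FB(a)$.

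A *glued context* is a context $\Gamma$ with a map $\Gamma^\bullet\to F\Gamma$, and substitutions are commuting squares. A *glued type* of level $i$ is a type $A$ of level $i$ with a family $A^\bullet:FA\to\mathsf T_i$ over $\Gamma^\bullet$. A *glued term* is a term $t$ with a witness $t^\bullet:A^\bullet(Ft)$. Context extension is given by $\Gamma^\bullet.FA.A^\bullet$. Liftings keep the family. Set $\mathbf 1^\bullet=\mathbf 1$ and
$$
\begin{aligned}
(\Sigma_AB)^\bullet(a,b)&=\Sigma(a^\bullet:A^\bullet a).\,B^\bullet(a,a^\bullet,b),\\
(\Pi_AB)^\bullet(f)&=\Pi(a:FA)(a^\bullet:A^\bullet a).\,B^\bullet(a,a^\bullet,f\cdot a),\\
\mathcal U_i^\bullet(A)&=(FA\to\mathsf T_i).
\end{aligned}
$$
In the last line, $FA$ denotes the image of the generic type, evaluated at $A:F\mathcal U_i$. For identity types, consider the map
$$r:\Sigma(a:FA).\,A^\bullet a\to\Sigma(a,b:FA).\,F\mathsf{Id}(a,b)\times A^\bullet a\times A^\bullet b$$
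that sends $(a,a^\bullet)$ to $(a,a,\mathsf{refl},a^\bullet,a^\bullet)$. Let $\mathsf{Id}^\bullet(x)=\Sigma(y).\,r(y)\sim x$ be its homotopy fibre.

**Lemma 3.3.** *These definitions give $\Pi,\Sigma,\mathbf 1,\mathsf{Id}$ and univalent universes, all preserved by the projection to $\mathcal S$.*

*Proof.* The rules for $\Pi,\Sigma,\mathbf 1$ and the universes are those of $\mathcal T$. The witness for reflexivity is $(y,\mathsf{refl})$. The witness for $J$ is defined by path induction on $r(y)\sim x$, and it inherits the computation rule.

The type $\Sigma(b:FA).\,F\mathsf{Id}(a,b)$ is contractible, so $F\mathsf{Id}(a,b)\simeq(a\sim b)$. The total space of $\mathsf{Id}^\bullet$ is equivalent to the domain of $r$. Hence, for fixed $(a,a^\bullet)$, the type $\Sigma(b,p,b^\bullet).\,\mathsf{Id}^\bullet(a,b,p,a^\bullet,b^\bullet)$ is contractible too. It follows that
$$\mathsf{Id}^\bullet(a,a,\mathsf{refl},a^\bullet,b^\bullet)\simeq(a^\bullet\sim b^\bullet).\tag{1}$$

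Let $D$ be a glued type and let $c=(d_0,h):F(\mathsf{isContr}\,D)$. Then $FD$ is contractible, and
$$(\mathsf{isContr}\,D)^\bullet(c)=\Sigma(d_0^\bullet).\,\Pi(d,d^\bullet).\,\mathsf{Id}^\bullet(d_0,d,h\cdot d,d_0^\bullet,d^\bullet).$$
We may replace $(d,h\cdot d)$ by $(d_0,\mathsf{refl})$ and apply (1). This gives, for any $d:FD$,
$$(\mathsf{isContr}\,D)^\bullet(c)\simeq\mathsf{isContr}(D^\bullet d).\tag{2}$$

For univalence, let $D=\Sigma(B:\mathcal U_i).\,A\simeq B$. By (2), it is enough to show that $D^\bullet$ is contractible at the identity equivalence. There it consists of a family $B^\bullet:FA\to\mathsf T_i$, maps $f^\bullet_a:A^\bullet a\to B^\bullet a$, and witnesses for the contractibility of the fibres. Apply (2) at the points $(a,\mathsf{refl})$ of these fibres, and then (1). The witnesses then say that each $f_a^\bullet$ is an equivalence. We obtain $\Pi(a:FA).\,\Sigma(X:\mathsf T_i).\,A^\bullet a\simeq X$, which is contractible by univalence in $\mathcal T$. ∎

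## 4. Canonicity

Let $\mathsf V_0\subset\mathsf V_1\subset\cdots$ be Hofmann–Streicher universes in simplicial sets. The subobjects $\mathsf T_i\subset\mathsf V_i$ that classify Kan fibrations are fibrant and univalent [KL21a, Cis14]. Together they form a cumulative model of HTS. We glue the syntax into it.

**Theorem 4.1 (canonicity).** *Consider the strong 2-level theory, with or without reflection and with or without cumulativity. For each closed term $t:\mathbb N$ there is a unique $n$ such that $\mathsf{Id}^s(t,\bar n)$ has a closed term. In HTS, $t$ is judgmentally equal to $\bar n$. Likewise, each closed term of $A+B$ is strictly equal to $\mathsf{inl}\,a$ or $\mathsf{inr}\,b$, for a closed term $a$ or $b$.*

*Proof.* Let $F$ be the resolution of the empty context in $\mathcal L^s$.

*The pseudomorphism.* The generic pretypes over the universes $\mathcal U_i^s$ form a sequence of pullback squares along the liftings. Apply $F$, take the colimit, and classify the resulting map in $\mathsf V_0$. For a pretype $A$, let $FA$ be the pullback of this family along the image of the code of $A$. This is compatible with substitution, liftings, and the passage from types to pretypes. By Theorem 3.2, $FA$ is Kan if $A$ is fibrant, and contractible if $A$ is.

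Define glued pretypes like glued types, but with families in $\mathsf V_i$. Use the formulas of Section 3.2 for their $\Pi,\Sigma,\mathbf 1$, and put $(\mathcal U^s_i)^\bullet(A)=(FA\to\mathsf V_i)$.

*Strict equality.* As $F$ preserves equalisers, $F\mathsf{Id}^s(a,b)$ is the actual equality $Fa=Fb$. Over it, let $(\mathsf{Id}^s)^\bullet$ be the actual equality $a^\bullet=b^\bullet$. The witnesses for $J$, $K$ and function extensionality come from extensionality in simplicial sets. If the syntax has equality reflection, so does the glued model.

*The shared inductive types.* Using actual equality, put $\mathbf 0^\bullet=\emptyset$ and
$$
\begin{aligned}
\mathbb N^\bullet(z)&=\Sigma(n:\mathbb N).\,(F\bar n=z),\\
(A+B)^\bullet(z)&=\big(\Sigma(a,a^\bullet).\,\mathsf{inl}\,a=z\big)+\big(\Sigma(b,b^\bullet).\,\mathsf{inr}\,b=z\big).
\end{aligned}
$$
Recursion on $n$ and case distinction give eliminators into arbitrary glued pretypes, with their computation rules. We must show that $\mathbb N^\bullet$ is Kan, and that $(A+B)^\bullet$ is Kan for glued fibrant types $A,B$.

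Let $\mathsf{Eq}:\mathbb N\to\mathbb N\to\mathcal U_0$ be the recursively defined equality, with values $\mathbf 0$ and $\mathbf 1$. Since $\mathbb N$ eliminates into pretypes, induction shows that $\mathsf{Eq}(x,y)$ is strictly isomorphic to $\mathsf{Id}^s(x,y)$. So $\bar n:1\to\mathbb N$ is isomorphic in $\mathcal L^s$ to the display map of $\mathsf{Eq}(x,\bar n)$, and $F\bar n$ is a Kan fibration. A disjoint union of Kan fibrations over a common base is a Kan fibration. Hence $\mathbb N^\bullet$ is Kan.

Similarly, $\mathsf{inl}$ is isomorphic in $\mathcal L^s$ to the display map of the fibrant family that is $\mathbf 1$ on the left summand and $\mathbf 0$ on the right. Thus $F\mathsf{inl}$ is a Kan fibration, and so is $F\mathsf{inr}$. Composing with the fibrations $A^\bullet$ and $B^\bullet$ shows that $(A+B)^\bullet$ is Kan.

*Conclusion.* With Lemma 3.3, we have a model of the theory. The shared formers are given by the same formulas in both layers and at all levels. So they are strictly preserved, and the model is cumulative if the syntax is. By initiality, the projection to the syntax has a section.

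A closed term $t:\mathbb N$ thus has a witness in $\mathbb N^\bullet(Ft)$. This is a number $n$ with $F\bar n=Ft$ in $F(\mathbb N)_0=\mathcal L^s(1,\mathbb N)$, which means that $t$ and $\bar n$ are provably strictly equal. Uniqueness follows from the simplicial model. For $A+B$ the argument is the same, as vertices of $FA$ and $FB$ are represented by closed terms. ∎

**Remark 4.2.** The numeral can be computed by enumerating derivations. We do not claim an efficient evaluation procedure.

## 5. Models in ∞-Toposes

Fix a Grothendieck ∞-topos $\mathcal X$. It is a left exact localisation of the presheaves on some small simplicial category $\mathcal D$. Let $\mathcal E$ be the category of simplicial presheaves on $\mathcal D$, with the corresponding localisation of the injective model structure. This is a right proper, combinatorial, simplicial model category whose cofibrations are the monomorphisms [Shu19]. Its weak equivalences are the maps inverted in $\mathcal X$. We use two standard facts.

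- **(H1)** Coproducts, pushouts along monomorphisms, unions of chains and diagonals of simplicial objects are homotopy colimits.
- **(H2)** Pullbacks of levelwise Kan fibrations are homotopy pullbacks, by left exactness.

### 5.1. A Presentation with Fibrant Natural Numbers

The category $\mathcal E$ is the ordinary presheaf category on its full subcategory $\mathcal A$ of objects $y(d)\times\Delta^n$. Call a weak equivalence *universal* if all its pullbacks are weak equivalences. We will force the monomorphisms among these to become isomorphisms. The first lemma is a form of Cisinski's regularity property [Cis06].

**Lemma 5.1.** *If every pullback of $f:A\to B$ to an object of $\mathcal A$ is a weak equivalence, then $f$ is a universal weak equivalence.*

*Proof.* The hypothesis is stable under pullback, so it suffices to show that $f$ is a weak equivalence. Pullback preserves colimits and monomorphisms. By (H1) and skeletal induction, each pullback of $f$ to an object $y(d)\times K$ is a weak equivalence, for any simplicial set $K$.

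Consider the bar resolution $Q_\bullet\to B$, with
$$Q_k=\coprod_{d_0,\dots,d_k}y(d_0)\times\mathcal D(d_0,d_1)\times\dots\times\mathcal D(d_{k-1},d_k)\times B(d_k).$$
Each map $Q_k\times_BA\to Q_k$ is a weak equivalence, hence so is the map of diagonals. For all $d$ and $n$, the augmentation $Q_\bullet(d)_n\to B(d)_n$ has contractible fibres, by the usual extra degeneracy. The same holds after pullback to $A$. So the two diagonals are levelwise equivalent to $A$ and $B$, compatibly with $f$. ∎

**Lemma 5.2.** *The monomorphisms that are universal weak equivalences are the dense monomorphisms of a Grothendieck topology on $\mathcal A$. Every map inverted by the associated sheafification $a$ is a weak equivalence.*

*Proof.* Call a sieve $S\subset c$ covering if its inclusion is a universal weak equivalence. Only transitivity needs proof. Let $S$ be covering, and let $T\subset c$ pull back to a covering sieve along every element of $S$. By Lemma 5.1, $S\cap T\to S$ is a universal weak equivalence. So is $S\cap T\to T$, being a pullback of $S\to c$. Two-out-of-three shows that $T$ is covering. Lemma 5.1 also identifies the dense monomorphisms.

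Let $a$ invert $A\to B$, and let $J\subset B$ be the image. Then $J\to B$ is dense, and so are all diagonals $A\to A\times_J\dots\times_JA$. Thus $A$ is weakly equivalent to the diagonal of the Čech nerve of $A\to J$. This diagonal is levelwise equivalent to $J$, since $A\to J$ is surjective in each degree. ∎

Let $\mathcal M\subset\mathcal E$ be the topos of sheaves for this topology.

**Lemma 5.3.** *The topos $\mathcal M$ is a right proper combinatorial model category presenting $\mathcal X$. Its cofibrations are the monomorphisms, and its fibrations and weak equivalences are those of $\mathcal E$. Every constant sheaf is fibrant.*

*Proof.* By Lemma 5.2, the unit $X\to aX$ is a weak equivalence. So $a$ preserves monomorphisms and weak equivalences. Monic weak equivalences of sheaves are therefore closed under pushouts and transfinite composites in $\mathcal M$, and the model structure transfers along $a$. The adjunction is a Quillen equivalence. Right properness and the description of cofibrations are inherited from $\mathcal E$.

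Let $S$ be a set, regarded as a constant presheaf. Its image in $\mathcal X$ is $0$-truncated. So that image is represented by a discrete local presheaf $\tilde S$, with a weak equivalence $S\to\tilde S$. Maps into a discrete presheaf factor through levelwise $\pi_0$. Hence $\tilde S$ is injectively fibrant and, being local, fibrant in $\mathcal E$. The functor $\mathsf{Map}(-,\tilde S)$ has discrete values, so it sends weak equivalences to isomorphisms. In particular, $\tilde S$ is a sheaf.

By (H2), every weak equivalence between discrete presheaves is universal. This applies to $S\to\tilde S$. By two-out-of-three, it also applies to the diagonal of this map and to the inclusion of its image. Both are therefore dense, and $aS\cong\tilde S$. ∎

Thus the initial object, $1+1$ and the natural numbers object of $\mathcal M$ are fibrant. Products with $I=a\Delta^1$ give cylinders. Exponentials with $I$ give path objects, which agree with those of $\mathcal E$.

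### 5.2. Universes

A map $u:\tilde W\to W$ in $\mathcal X$ is *univalent* if pullback identifies $\mathsf{Map}(Y,W)$ with a union of components of the core of $\mathcal X_{/Y}$, for each $Y$. This agrees with the type-theoretic condition [GK17].

**Definition 5.4.** A *hierarchy* in $\mathcal X$ is a sequence of univalent maps $u_i:\tilde W_i\to W_i$ whose classes of pullbacks $\mathfrak F_i$ satisfy the following. Each $\mathfrak F_i$ contains the equivalences and $\mathbb N\to1$. It is closed under composition, dependent products, diagonals, and finite coproducts in slices. Finally, $\mathfrak F_{i+1}$ contains $\mathfrak F_i$ and $W_i\to1$.

Hierarchies exist: take the relatively $\kappa_i$-compact maps, for a sufficiently large increasing sequence of inaccessibles [Lur09, Shu19]. Fix any hierarchy. An *$i$-fibration* is a fibration of $\mathcal M$ that represents a map in $\mathfrak F_i$. We write $X_Z$ for the pullback of $X\to Y$ along $Z\to Y$.

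**Lemma 5.5.** *Let $X\to Y$ be a map in $\mathcal M$. Suppose that $Y$ is a pushout $Y_1\sqcup_{Y_0}Y_2$ with $Y_0\to Y_2$ monic, or the union of a continuous well-ordered chain of subobjects $Y_\alpha$. If all $X_{Y_\alpha}\to Y_\alpha$ are fibrations, then so is $X\to Y$. The same holds for $i$-fibrations.*

*Proof.* Factor the map as a trivial cofibration $X\to X'$ followed by a fibration. Write $X_\alpha$ and $X'_\alpha$ for the pullbacks to $Y_\alpha$. Then $X$ and $Y$ are the homotopy colimits of the $X_\alpha$ and the $Y_\alpha$, and the squares between these are homotopy cartesian. Descent in $\mathcal X$ [Lur09, §6.1.3] shows that each $X_\alpha\to X'_\alpha$ is a trivial cofibration.

We choose compatible retractions $X'_\alpha\to X_\alpha$ over $Y_\alpha$. For a monomorphism $Y_\alpha\to Y_\beta$ in the diagram, $X_\beta\sqcup_{X_\alpha}X'_\alpha\to X'_\beta$ is a trivial cofibration. So any retraction over $Y_\alpha$ extends to one over $Y_\beta$. For a pushout, choose a retraction over $Y_1$, pull it back to $Y_0$, and extend it over $Y_2$. For a chain, use transfinite induction.

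The retractions glue, so $X\to Y$ is a retract of a fibration. Membership in $\mathfrak F_i$ passes to colimits by descent and the univalence of $u_i$. ∎

The next lemma is Voevodsky's equivalence extension argument [KL21a].

**Lemma 5.6.** *Let $A\to B$ be monic, let $Y\to B$ and $X\to A$ be fibrations, and let $f:X\to Y_A$ be a weak equivalence over $A$. Let $X'\to Y$ be the dependent product of $f$ along $Y_A\to Y$. Then $X'\to Y$ is a weak equivalence that restricts to $f$, and $X'\to B$ is a fibration.*

*Proof.* The restriction is $f$ because $Y_A\to Y$ is monic. Dependent products preserve trivial fibrations. After factoring $f$, we may therefore assume that it is a trivial cofibration. Then $X$ is a strong deformation retract of $Y_A$ over $A$, and $X'$ is the largest subobject of $Y$ that meets $Y_A$ in $X$.

Extend the deformation to a homotopy $Y\times I\to Y$ over $B$ that starts at the identity and is constant on $X'$. This is a lifting of $(Y\times\{0\})\cup((Y_A\cup X')\times I)\to Y\times I$ against $Y\to B$. Its endpoint lands in $X$ over $A$, hence lands in $X'$. So $X'$ is a deformation retract of $Y$ over $B$. ∎

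Choose inaccessibles $\lambda_0<\lambda_1<\cdots$. Take $\lambda_0$ larger than the site, the generating (trivial) cofibrations of $\mathcal M$, and representatives of all $u_i$. Call a map *$i$-small* if its fibres in each degree have fewer than $\lambda_i$ elements.

By [GSS22], the topos $\mathcal M$ has universes $\mathsf V_0\subset\mathsf V_1\subset\cdots$ classifying the $i$-small maps, with $\mathsf V_i$ being $(i+1)$-small. They satisfy *realignment*: given an $i$-small map over $B$, any classifying square for its restriction to a subobject extends over $B$. Consequently, they form a cumulative model of extensional type theory.

**Lemma 5.7.** *There are $(i+1)$-small objects $\mathsf U_0\subset\mathsf U_1\subset\cdots$ with compatible maps $\mathsf U_i\to\mathsf V_i$ such that:*

1. *the family over $\mathsf U_i$ is an $i$-fibration;*
2. *if $B\to\mathsf V_i$ classifies an $i$-fibration, then any lift to $\mathsf U_i$ over a subobject of $B$ extends over $B$;*
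3. *$\mathsf U_i$ is fibrant and univalent, and its family represents $u_i$.*

*Proof.* Start from $\mathsf U_{i-1}$, or from the initial object if $i=0$. Run the small object argument over $\mathsf V_i$, attaching generating cofibrations $A\to B$ one at a time. Use only those problems in which $B\to\mathsf V_i$ classifies an $i$-fibration. The result is $(i+1)$-small, and (1) holds by Lemma 5.5. Property (2) holds for generating cofibrations by construction. It extends to all monomorphisms, as these are retracts of relative cell complexes and $i$-fibrations are stable under pullback.

Let $A\to B$ be a generating trivial cofibration, and let $A\to\mathsf U_i$ classify $X\to A$. Factor $X\to B$ as a trivial cofibration $X\to Y$ and a fibration $Y\to B$, with $Y$ being $i$-small. By right properness, $X\to Y_A$ is a weak equivalence. Lemma 5.6 extends $X$ to an $i$-small fibration over $B$. This is an $i$-fibration because $A\to B$ is a weak equivalence. Realignment and (2) extend the classifying map over $B$. So $\mathsf U_i$ is fibrant.

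For univalence, we show that $\Sigma(X,Y:\mathsf U_i).\,X\simeq Y$ is a trivial fibration over $Y:\mathsf U_i$. In a lifting problem against a monomorphism, Lemma 5.6 extends the equivalence. Realignment and (2) extend the code of its domain. The proof of being an equivalence extends too, since a fibrant proposition with a section is a trivial fibration.

Finally, $u_i$ has a small representative, which $\mathsf U_i$ classifies by (2). With (1), the two univalent families have the same pullbacks, so they are equivalent. ∎

### 5.3. The Model

**Theorem 5.8.** *For every Grothendieck ∞-topos $\mathcal X$ and every hierarchy in it, $\mathcal M$ carries a cumulative model of HTS with the ω-rule. The fibrant types of level $i$ represent exactly the maps in $\mathfrak F_i$. The universe $\mathcal U_i$ represents $W_i$, and the fibrant type formers represent the corresponding operations of $\mathcal X$.*

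*Proof.* Pretypes of level $i$ are maps into $\mathsf V_i$, and fibrant types are maps into $\mathsf U_i$. Strict equality is the equality of the topos. By Lemma 5.7(3), the fibrant types represent exactly $\mathfrak F_i$.

We check that the strict type formers preserve $i$-fibrations.

- For $\Sigma$ and $\mathbf 1$ this is clear.
- By right properness, pullback along a fibration is left Quillen. So its right adjoint preserves fibrations and represents the dependent product of $\mathcal X$.
- The objects $\mathbf 0$ and $\mathbb N$ are fibrant by Lemma 5.3.
- For fibrations $X_1,X_2$ over $Y$, the map $X_1+X_2\to Y+Y$ is a fibration by Lemma 5.5. The map $Y+Y\to Y$ is a fibration by Lemma 5.3.
- The fibrewise path object of a fibration represents its diagonal. It is built from $I$ by strict type formers.

For each former, the generic instance at level $i$ thus gives a map into $\mathsf V_i$ that classifies an $i$-fibration. For $\Pi$, for example, its domain is $\Sigma(A:\mathsf U_i).\,(A\to\mathsf U_i)$. These domains form a chain of monomorphisms as $i$ grows. By Lemma 5.7(2), we can choose lifts to $\mathsf U_i$, each extending the previous one. This makes the formers stable under substitution, cumulative, and strictly preserved by the passage to pretypes. The object $\mathsf U_i$ is a small $(i+1)$-fibration over $1$, so it has a code in $\mathsf U_{i+1}$.

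The eliminators of $\mathbf 0,+,\mathbb N$ are those of the topos, in both layers. For $J$, note that the family over $\bigcup_i\mathsf U_i$ is a fibration by Lemma 5.5. Reflexivity into a fibrewise path object is a trivial cofibration. So we can choose one filler for the generic instance of $J$ over this union, and it serves all levels. Univalence is Lemma 5.7(3). The ω-rule holds because $\Gamma.\mathbb N$ is the coproduct of countably many copies of $\Gamma$. ∎

## 6. Conservativity

Let $\mathcal C$ be a small model of HoTT with the ω-rule. We may assume that its contexts are iterated extensions of the empty context. We embed $\mathcal C$ in an ∞-topos, apply Theorem 5.8, and compare the two interpretations of the syntax.

### 6.1. Embedding a Model in an ∞-Topos

Call a context *consistent* if it has no term of type $\mathbf 0$. Choose resolutions $F^\Gamma$ by Theorem 3.2. Let $\mathcal D$ be the simplicial category of consistent contexts, with $\mathcal D(\Theta,\Gamma)=\mathsf{Map}(F^\Gamma,F^\Theta)$. Each context $\Gamma$ gives a simplicial presheaf $Y_0\Gamma:\Theta\mapsto F^\Theta(\Gamma)$. If $\Gamma$ is consistent, then $y(\Gamma)\to Y_0\Gamma$ is a levelwise equivalence by Theorem 3.2(3). Otherwise $Y_0\Gamma$ is empty.

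The bar construction on simplicial presheaves has a right adjoint, the cobar construction. This preserves limits and sends levelwise (trivial) Kan fibrations to injective (trivial) fibrations. It receives a natural map from the identity, which is a levelwise equivalence on levelwise Kan presheaves [Shu19, §8]. Let $Y$ be $Y_0$ followed by the cobar construction.

Then $Y$ preserves the terminal object, pullbacks of display maps, fibrations and trivial fibrations. As in Lemma 3.3, it sends identity types to path objects.

For a type $A$ over $\Gamma$, let $\mathsf{Sec}(A)$ be the Kan complex of sections of $Y(\Gamma.A)\to Y\Gamma$. For consistent $\Gamma$, the Yoneda lemma identifies it, up to equivalence, with the fibre of $F^\Gamma(\Gamma.A)\to F^\Gamma(\Gamma)$ over $\mathsf{id}_\Gamma$. The vertices of this fibre are the terms of $A$. Hence:

> **(Y)** Every point of $\mathsf{Sec}(A)$ is homotopic to $Yt$ for a term $t$. The space of paths from $Yt$ to $Yu$ is equivalent to $\mathsf{Sec}(\mathsf{Id}(t,u))$.

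For inconsistent $\Gamma$ this holds trivially.

We will twice use the following consequence of Whitehead's theorem. Suppose that a class of maps of Kan complexes consists of $\pi_0$-surjections and is closed, up to equivalence, under passing to path spaces. Then it consists of equivalences.

**Lemma 6.1.** *There is a left exact localisation $\mathcal X$ of the presheaves on $\mathcal D$ in which all $Y\Gamma$ are local and $Y$ preserves $\Pi,\mathbf 0,+,\mathbb N$ up to equivalence. The images of the universes of $\mathcal C$ form a hierarchy in $\mathcal X$.*

*Proof.* We test the comparison map $Y(\Pi_AB)\to\Pi_{YA}YB$ on fibres over vertices of $Y\Gamma(\Theta)$. Up to homotopy, these vertices are substitutions. So it suffices to show that all maps $\mathsf{Sec}(\Pi_AB)\to\mathsf{Sec}(B)$ are equivalences, where $B$ lies over $\Theta.A$. They are $\pi_0$-surjective by (Y) and λ-abstraction. On path spaces they induce
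$$\mathsf{Sec}(\mathsf{Id}(f,g))\simeq\mathsf{Sec}\big(\Pi_{a:A}\mathsf{Id}(fa,ga)\big)\to\mathsf{Sec}(\mathsf{Id}(fa,ga)),$$
where the first step is function extensionality. The second is a map of the same kind, so the claim follows.

The numerals give a map $m$ from the constant presheaf $\mathbb N$ to $Y\mathbb N$. It is a homotopy monomorphism by (Y): the type $\mathbb N$ is a set, and distinct numerals are not provably equal in a consistent context. Up to equivalence, the homotopy pullbacks of $m$ to representables are the maps
$$\coprod_nY(\Theta.\mathsf{Id}(t,\bar n))\to Y\Theta,\qquad t:\mathbb N\text{ over }\Theta.$$
Let $\mathcal X$ be the localisation at these maps. It is left exact, since they are monomorphisms and are stable under base change to representables [ABFJ22].

To see that each $Y\Gamma$ is local, we show that for every type $P$ over $\Theta$ the map
$$\mathsf{Sec}(P)\to\prod_n\mathsf{Sec}\big(P\text{ over }\Theta.\mathsf{Id}(t,\bar n)\big)$$
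is an equivalence. Given terms $p_n:\mathsf{Id}(t,\bar n)\to P$, the ω-rule yields $p:\Pi_{x:\mathbb N}(\mathsf{Id}(t,x)\to P)$ with $p(\bar n)$ provably equal to $p_n$. By path induction, $p(t)(\mathsf{refl})$ restricts to each $p_n$ up to homotopy. So the map is $\pi_0$-surjective. On path spaces it is a map of the same kind, with $P$ replaced by an identity type. It is therefore an equivalence.

In $\mathcal X$, the map $m$ is an equivalence. The presheaf $Y(\Gamma.\mathbf 0)$ is empty. The map $YA+YB\to Y(A+B)$ is a homotopy pullback of $m$, along the function that sends the two summands to $0$ and $1$. So it is an equivalence as well.

Univalence states that a type built from $\Sigma,\Pi,\mathsf{Id}$ is contractible. Hence $Y$ sends the universes to univalent maps. It also preserves, up to equivalence, the generic instance of each type former and its result. This gives the closure properties of Definition 5.4. ∎

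Let $\mathcal M\subset\mathcal E$ be the model of Theorem 5.8 for this presentation and this hierarchy.

### 6.2. Comparing the Interpretations

**Lemma 6.2.** *For each closed type $T$ of non-cumulative HoTT, the objects $Y[\![T]\!]_{\mathcal C}$ and $[\![T]\!]_{\mathcal M}$ are equivalent in $\mathcal E$.*

*Proof.* By [Shu19], $\mathcal E$ carries a model $\mathcal T$ of HoTT. Take its universes $\mathsf T_i$ large enough to classify both the images under $Y$ of the universal families of $\mathcal C$ and the universal fibrations of $\mathcal M$. The former are fibrations of $\mathcal E$, being injective fibrations between local objects. Choosing classifying maps gives a pseudomorphism
$$F:\mathcal C\times\mathcal M\to\mathcal T,\qquad F(\Gamma,\Gamma')=Y\Gamma\times\Gamma',$$
where we use the fibrant layer of $\mathcal M$. Both factors preserve all type formers other than the universes up to equivalence.

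A glued type is now a pair $(A,A')$ with a relation $R:YA\to A'\to\mathsf T_i$. We modify Section 3.2 by equipping each relation with a proof that it is *one-to-one*: both projections from its total space are equivalences. Accordingly, $\mathcal U_i^\bullet(A,A')$ becomes the type of one-to-one relations. We check that each former preserves this property. The proofs are chosen once, on the generic instance, so that they are stable under substitution.

For $\Sigma$, $\mathbf 1$ and liftings this is immediate. For $\Pi$, identify $Y(\Pi_AB)$ with $\Pi_{YA}YB$. The relation is then the graph of the equivalence induced by the relations on $A$ and $B$.

For $\mathsf{Id}$, fix a related pair $(a,a')$. The total space of $\mathsf{Id}^\bullet$ over this pair is contractible, as are $\Sigma(b).\,Y\mathsf{Id}(a,b)$ and $\Sigma(b').\,\mathsf{Id}(a',b')$. The two projections lie over the equivalences from the total space of $R$ to $YA$ and $A'$. So they are fibrewise equivalences.

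For the universe, univalence in $\mathcal T$ gives $\mathcal U_i^\bullet(A,A')\simeq(YA\simeq A')$. This relation is one-to-one because $Y\mathcal U_i$ and $\mathsf U_i$ are equivalent univalent families.

Let $\mathbf 0^\bullet=\mathbf 0$. Let $(A+B)^\bullet$ be the homotopy fibre of the map from the sum of the total spaces of $A^\bullet$ and $B^\bullet$ to $F(A+B)$. Let $\mathbb N^\bullet(z)=\Sigma(n:\mathbb N).\,N_n(z)$, where
$$N_0(z)=(\mathsf{zero}\sim z),\qquad N_{n+1}(z)=\Sigma(y:F\mathbb N).\,N_n(y)\times(\mathsf{succ}\,y\sim z).$$
The constructors use reflexivity paths. The eliminators are defined by case distinction or recursion on $n$, and path induction, so their computation rules hold strictly. The three total spaces are equivalent to $\mathbf 0$, the sum, and $\mathbb N$. The projections are the comparison maps, so the relations are one-to-one.

Finally, the type of the univalence axiom is interpreted by a one-to-one relation between propositions. Any two of their elements are therefore related.

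We have a model of HoTT with projections to $\mathcal C$ and $\mathcal M$. By initiality, the two interpretations of $T$ are connected by a one-to-one relation. ∎

**Theorem 6.3.** *For every small model $\mathcal C$ of HoTT with the ω-rule, there is a model $\mathcal M$ of cumulative HTS, presenting a Grothendieck ∞-topos, with the following property. A closed type of non-cumulative HoTT is inhabited in $\mathcal M$ if and only if it is inhabited in $\mathcal C$.*

*Proof.* By Lemma 6.2, such a type $T$ is inhabited in $\mathcal M$ exactly when $Y[\![T]\!]_{\mathcal C}$ has a global section. By (Y), this holds exactly when $T$ is inhabited in $\mathcal C$. ∎

**Corollary 6.4 (conservativity and completeness).** *For a closed type $T$ of non-cumulative HoTT, the following are equivalent:*

1. *$T$ has a term in HoTT with the ω-rule;*
2. *$T$ has a term in cumulative HTS with the ω-rule;*
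3. *$T$ has a term in every model given by Theorem 5.8.*

*In particular, if $T$ is provable in HTS or in the strong theory of [ACK16], then it is provable in HoTT with the ω-rule.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by Theorem 5.8. To get (1) from (3), apply Theorem 6.3 to the syntax of HoTT with the ω-rule. ∎

**Remark 6.5.** Condition (3) ranges over all hierarchies, not only those given by inaccessible cardinals. The corollary also shows that all theories between HoTT and HTS prove the same such types once the ω-rule is added. This includes 2-level type theory with cofibrant strict natural numbers.

## 7. Conclusions and Further Work

The strong 2-level theory was proposed as a way of making schematic constructions uniform, with the simplicial model as its justification. We have shown that it retains the two main metatheoretic properties of HoTT: closed natural numbers have values, and theorems hold in every Grothendieck ∞-topos. Moreover, whatever it proves in the language of HoTT can be obtained in HoTT by assembling derivations given separately for each numeral.

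The ω-rule is infinitary, and we have not found a finitary description of the fibrant fragment of HTS. It would be interesting to know whether HTS is conservative over the theory with cofibrant strict natural numbers, without the ω-rule. A constructive version of Sections 5 and 6 would be a natural route, as it might be carried out in the strict layer of that theory. One can further ask whether HoTT with a suitable axiom for semi-simplicial types already suffices.

Our theories have the type formers of [ACK16], so W-types and higher inductive types remain to be treated. For use in a proof assistant, one would also like to replace the search in Remark 4.2 by an evaluation algorithm.
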